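\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The Swapping Algorithm on the Hopfield model]{Mixing times for the Swapping Algorithm on the Hopfield model with many patterns}
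\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J10. Secondary: 60K35, 82C32}

\begin{abstract}
We study the Swapping Algorithm (Parallel Tempering) and Simulated Tempering for the Hopfield model with $N$ spins and $p$ random patterns. For every inverse temperature $\beta>1$ and all $p\le\alpha_0(\beta)N$, the relaxation time of either algorithm is $e^{\Theta(p)}$ up to polynomial factors. In this range they therefore mix rapidly if and only if $p=O(\log N)$. Previously the cases $p=1$ and $p=2$ were known. At an arbitrary positive load $p/N$, we show that both algorithms are exponentially slow whenever the Gibbs measure retrieves a pattern.
\end{abstract}

\maketitle

\section{Introduction}

Most numerical work on disordered spin systems rests on Markov chains that converge to the Gibbs measure. The simplest ones change a single spin at a time. At low temperature the Gibbs measure typically splits into several distant modes, and such a chain needs exponentially many steps to pass from one to another.

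The standard remedy is to let the temperature vary. In Simulated Tempering \cite{MP} one configuration moves along a ladder of temperatures. In the Swapping Algorithm, or Parallel Tempering \cite{Geyer}, there is a configuration at every temperature, and neighbors are exchanged. Madras and Zheng \cite{MZ} proved that swapping is fast for the Curie--Weiss model. Bhatnagar and Randall \cite{BR} proved that it is slow for the mean-field three-state Potts model, and attributed this to the first order transition. In the mean-field Blume--Emery--Griffiths model both behaviors occur, according to the order of the transition \cite{EKLV}. General criteria are given in \cite{WSH1,WSH2} and, more recently, in \cite{Rudzis,Son}. Less is known in the presence of disorder. Swapping is slow for the Random Energy Model \cite{EL}, while L\"owe and Vermet \cite{LV} showed that it is fast for the Hopfield model with two patterns.

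The purpose of this paper is to find out how many patterns these algorithms can handle. The Hopfield model \cite{Hopfield} stores $p$ random patterns in the couplings between $N$ spins. It is the Curie--Weiss model when $p=1$, and it has a spin glass phase when $p$ is proportional to $N$. From $p=3$ on there are spurious metastable states at low temperature, which are mixtures of several patterns \cite{AGS85}. To our knowledge, the speed of swapping was open already in this case. Koehler, Lee and Risteski \cite{KLR} designed a different sampler, which works for arbitrary patterns in time $N^{O(p)}$. For $p$ proportional to $N$, Camilli and M\'ezard \cite{CM} observed numerically, in a closely related model, that annealing needs exponentially many restarts to find the patterns.

We prove that for $\beta>1$ and $p\le\alpha_0(\beta)N$ both algorithms have relaxation time between $e^{cp}$ and $e^{Cp}$, up to polynomial factors. The threshold for rapid mixing is thus at $p\asymp\log N$. It cannot be seen in the limiting free energy, which for all $p=o(N)$ is that of the Curie--Weiss model \cite{ST} and has a second order transition. The obstruction is a bottleneck of weight $e^{-cp}$, which the algorithms meet in a window of width $\sqrt{p/N}$ around the critical temperature. This is where Amit, Gutfreund and Sompolinsky \cite{AGS87} predicted a first order transition into the retrieval phase. For an arbitrary positive load $p/N$ we show that the bottleneck exists at all temperatures, so that both algorithms are exponentially slow throughout the retrieval phase.

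The decomposition method of \cite{MZ,WSH1} needs a fixed partition into sets on which the local chain is fast. We have no such description of the spurious states, and our upper bound does not need one. We single out $2p$ balls around the patterns, on which the Gibbs measure is known to concentrate by work of Bovier and Gayrard \cite{BG}. As in \cite{EKLV}, this partition depends on the temperature, and the unimportant part loses weight under cooling. We prove the loss of weight for all spurious states at once, by an integration by parts in the radial direction, related to the Lyapunov method of \cite{BBCG}. For the lower bound we use a cut that persists along the ladder, as in \cite{BR,EKLV,WSH2}. We find it by comparison with Gaussian patterns, using the interpolation of Carmona and Hu \cite{CH}. Such a replacement has been used to study the free energy \cite{ABBFP,ABCHIM}, and symmetry is known to prevent retrieval for Gaussian patterns \cite{CCM}. The point here is quantitative: the cost imposed by rotational symmetry is quadratic in the $\ell^4$ norm of the overlap, while the error of the comparison is quartic.

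Section 2 defines the two algorithms. Section 3 introduces the model, rewrites it in terms of an auxiliary field, and states the results. The bound on the speed from below is proved in Section 4, and slow mixing in Section 5. Appendix A lists the standard inequalities that we use. Appendix B contains the analysis of the free energy landscape.

\section{Simulated Tempering and Swapping}

Let $\Omega=\{-1,1\}^N$, and write $\sigma^i$ for the configuration $\sigma$ with spin $i$ reversed. A function $H:\Omega\to\R$ defines the Gibbs measures
\[
\mu_b(\sigma)=\frac{e^{bH(\sigma)}}{Z(b)},\qquad Z(b)=\sum_{\sigma\in\Omega}e^{bH(\sigma)} .
\]
The Metropolis chain at inverse temperature $b$ is given by
\[
T_b(\sigma,\sigma^i)=\frac1{2N}\min\Big\{1,\frac{\mu_b(\sigma^i)}{\mu_b(\sigma)}\Big\}.
\]
Here and below, a chain stays in place with the remaining probability. The target is $\mu_\beta$. For an integer $M\ge N$ we use the ladder
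\[
\beta_l=\frac{l\beta}{M},\qquad \pi_l=\mu_{\beta_l},\qquad l=0,\dots,M .
\]
We write $\mu(f)$ for the integral of $f$ with respect to a measure $\mu$.

\subsection{Simulated Tempering}
The state space is $\Omega\times\{0,\dots,M\}$, with the measure $\pi(\sigma,l)=\pi_l(\sigma)/(M+1)$. The kernel $P$ keeps $l$ and updates $\sigma$ by $T_{\beta_l}$. The kernel $Q$ keeps $\sigma$ and moves to each existing neighbor $l'=l\pm1$ with probability $\frac14\min\{1,\pi_{l'}(\sigma)/\pi_l(\sigma)\}$. The algorithm is the chain $QPQ$.

\subsection{Swapping}
The state space is $\Omega^{M+1}$, with the measure $\pi=\pi_0\otimes\dots\otimes\pi_M$. The kernel $P$ picks a uniform $l$ and updates the component $z_l$ by $T_{\beta_l}$. Let $z^{(l)}$ denote $z$ with $z_l$ and $z_{l+1}$ exchanged. The kernel $Q$ proposes each $z^{(l)}$, $0\le l<M$, with probability $1/(2M)$, and accepts with probability $\min\{1,\pi(z^{(l)})/\pi(z)\}$. Again the algorithm is $QPQ$.

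\medskip
In both cases $P$ and $Q$ are reversible for $\pi$ and hold with probability at least $1/2$. Hence $0\le P,Q\le I$ on $L^2(\pi)$. With $\cE_T(f)=\langle f,(I-T)f\rangle_\pi$, the spectral gap is
\[
\Gap(QPQ)=\inf_f\frac{\cE_{QPQ}(f)}{\Var_\pi(f)},
\]
and its inverse is the relaxation time. We shall use that
\begin{equation}\label{forms}
\tfrac13(\cE_P+\cE_Q)\le\cE_{QPQ}\le4(\cE_P+\cE_Q).
\end{equation}
This follows from $\cE_{QPQ}(f)=\cE_{Q^2}(f)+\cE_P(Qf)$, since $\cE_Q\le\cE_{Q^2}\le2\cE_Q$ and $\cE_P(f-Qf)\le\|f-Qf\|^2\le\cE_Q(f)$.

\section{Results}

Let $\xi$ be an $N\times p$ matrix of independent uniform signs, where $p=p(N)\ge1$. Its columns are the patterns, and we denote its rows by $\xi_1,\dots,\xi_N\in\R^p$. The overlap vector and the Hamiltonian of the Hopfield model are
\[
m(\sigma)=\frac1N\sum_{i=1}^N\sigma_i\xi_i,\qquad H(\sigma)=\frac N2|m(\sigma)|^2 .
\]
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_q$ for the $\ell^q$ norm and $\|\cdot\|$ for the operator norm. Put $\alpha=p/N$ and $A=\xi^{\mathsf T}\xi/N$, and note that $|m|^2\le\|A\|$. An event holds \emph{with high probability} if its probability with respect to $\xi$ tends to one as $N\to\infty$.

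We first rewrite the model by the Hubbard--Stratonovich transformation. For $b>0$, let $\sigma$ have law $\mu_b$, let $G$ be an independent standard Gaussian vector in $\R^p$, and set
\begin{equation}\label{HS}
X=b\,m(\sigma)+\sqrt{b/N}\,G .
\end{equation}
The joint density of $(\sigma,X)$ is proportional to $\exp(-N|x|^2/(2b)+\sum_i\sigma_i\,\xi_i\cdot x)$. Given $X=x$, the spins are therefore independent, and their law does not depend on $b$. The law $\nu_b$ of $X$ has density proportional to $e^{N\Phi_b}$, where
\[
\Phi_b(x)=-\frac{|x|^2}{2b}+\frac1N\sum_{i=1}^N\log\cosh(\xi_i\cdot x).
\]
We also need the radial derivative
\[
D_b(x)=-x\cdot\nabla\Phi_b(x)=\frac{|x|^2}{b}-\frac1N\sum_{i=1}^N(\xi_i\cdot x)\tanh(\xi_i\cdot x).
\]

For $b>1$ let $r_b$ be the positive solution of $r=b\tanh r$, and put
\[
h_b=\log\cosh r_b-\frac{r_b^2}{2b},\qquad \kappa_b=\frac12\Big(\frac1b-\frac1{\cosh^2r_b}\Big).
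\]
Differentiation and a Taylor expansion at $r=0$ give, uniformly for $1<b\le\beta$,
\begin{equation}\label{CW}
\frac{dh_b}{db}=\frac{r_b^2}{2b^2},\qquad \frac{d\log r_b}{db}=\frac1{2b^2\kappa_b},\qquad r_b^2\asymp\kappa_b\asymp b-1 .
\end{equation}
Let $d_b(x)$ be the distance from $x$ to the set $\{\pm r_be_k:1\le k\le p\}$, where $e_1,\dots,e_p$ is the standard basis. Define
\[
\Delta_b(x)=d_b(x)\big(r_b+d_b(x)\big),\qquad \vartheta(t)=\min\{t,t^2\}.
\]
Finally, with a sufficiently large absolute constant $C_0\ge1$, let
\[
\eps=C_0\sqrt{\frac{p+\log N}{N}},\qquad \Lambda=N\eps^2=C_0^2(p+\log N).
\]
The following description of the landscape is proved in Appendix B. Estimates of the type (a) and (c) go back to \cite{BG}. Part (b) is the one that controls the spurious states.

\begin{theorem}\label{landscape}
For every $\beta>1$ there are $\alpha_0,c_1,C_1>0$ such that for $p\le\alpha_0N$ the following holds with high probability. We have $\|A-I\|\le\eps$, and for all $b\in(1,\beta]$ and $x\in\R^p$:
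\begin{enumerate}
\item[(a)] $\Phi_b(x)\le h_b+C_1\eps^2-c_1\vartheta(\Delta_b(x))$;
\item[(b)] $\kappa_b(|x|^2-r_b^2)\le D_b(x)+C_1\eps^2-c_1\vartheta(\Delta_b(x))$;
\item[(c)] $\Phi_b(x)\ge h_b-C_1L^4\eps^2$, provided that $r_b^2\ge\eps$, $L\ge1$ and $d_b(x)\le L\eps/r_b$.
\end{enumerate}
\end{theorem}

We now state the main results. In each of them $QPQ$ is either the Swapping chain or the Simulated Tempering chain for the Hopfield model.

\begin{theorem}\label{fast}
For every $\beta>1$ there are $\alpha_0,C>0$ such that for $p\le\alpha_0N$, with high probability,
\[
\Gap(QPQ)\ge M^{-C}e^{-Cp}\qquad\text{for all }M\ge N .
\]
\end{theorem}

\begin{theorem}\label{slow}
For every $\beta>1$ there are $\alpha_0,c,C>0$ such that for $p\le\alpha_0N$, with high probability,
\[
\Gap(QPQ)\le CMe^{-cp}\qquad\text{for all }M\ge N .
\]
\end{theorem}

Since $\log(1/\min\pi)\le CMN$, these bounds carry over to the mixing time by (A1) in Appendix A.

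\begin{corollary}
Let $\beta>1$ and $p\le\alpha_0N$, and let $M\ge N$ be bounded by a polynomial in $N$. If $p=O(\log N)$, then with high probability both algorithms mix in polynomial time. If $p/\log N\to\infty$, then with high probability both mixing times are $e^{\Theta(p)}$, which exceeds every polynomial.
\end{corollary}

For the last result the load need not be small.

\begin{theorem}\label{linear}
Let $p/N\to\alpha_*\in(0,\infty)$, and let $\beta,\eta>0$. There is $c>0$ such that, with high probability,
\[
\Gap(QPQ)\cdot\mu_\beta\big(\|m\|_\infty\ge\eta\big)\le Me^{-cN}\qquad\text{for all }M\ge N .
\]
\end{theorem}

Thus, for polynomial $M$, both algorithms are exponentially slow as soon as a macroscopic overlap with some pattern has Gibbs probability $e^{-o(N)}$.

\begin{remark}
We do not determine the constant in the exponent $\Theta(p)$. The constants $c$ and $C$ obtained below do not match.
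\end{remark}

From now on $c$ and $C$ denote positive constants that may change from line to line and do not depend on $N$, $p$ or $M$. We take $N$ large. In the proofs of Theorems \ref{landscape}--\ref{slow} we also decrease $\alpha_0$ finitely many times, so $\eps$ may be assumed smaller than any given constant that depends only on $\beta$. If $\|A\|\le C$, then $0\le H\le CN$, and hence
\begin{equation}\label{ratio}
c\le\frac{\mu_b(\sigma)}{\mu_{b'}(\sigma)}\le C\qquad\text{whenever }|b-b'|\le\beta/M .
\end{equation}

\section{Proof of Theorem \ref{fast}}

We fix a matrix $\xi$ for which the conclusions of Theorem \ref{landscape} hold. In particular $\|A\|\le2$ and $0\le H\le N$. Fixed powers of $N$, $p$ and $1/\eps$ are at most $e^{C\Lambda}$, and will be absorbed into such factors.

\subsection{Partitioning the space of fields}

Define $b_0=1-2\eps$, and define $b_1>1$ by $r_{b_1}^2=\eps$. By \eqref{CW}, we have $b_1-b_0\le C\eps$, and $\kappa_b\ge c\eps$ for $b\in[b_1,\beta]$. Fix $L\ge1$ with $c_1L^2\ge C_1+2$. We may assume $L\eps\le1$.

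For $b\in[b_1,\beta]$, the \emph{wells} are the $2p$ balls with centers $\pm r_be_k$ and radius
\[
\rho_b=L\eps/r_b .
\]
They are allowed to overlap. Let $V_b$ be the volume of one well, and consider the following multiple of $\nu_b$:
\[
\tilde\nu_b(dx)=V_b^{-1}e^{N(\Phi_b(x)-h_b)}\,dx .
\]

\begin{lemma}\label{wells}
Let $b\in[b_1,\beta]$. Then $e^{-C\Lambda}\le\tilde\nu_b(\R^p)\le e^{C\Lambda}$. On each well, the densities of $\nu_b$ and $\tilde\nu_b$ lie between $e^{-C\Lambda}/V_b$ and $e^{C\Lambda}/V_b$. Moreover,
\begin{equation}\label{tail}
\nu_b(\Delta_b\ge t)\le e^{C\Lambda-cNt^2}\qquad\text{for }0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on the density of $\tilde\nu_b$ follow from parts (a) and (c) of Theorem \ref{landscape}. They imply $\tilde\nu_b(\R^p)\ge e^{-C\Lambda}$. Next, we have the elementary inequality
\begin{equation}\label{theta}
\vartheta(s)\ge\lambda s-\lambda^2\qquad(s\ge0,\ 0\le\lambda\le1).
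\end{equation}
Take $\lambda=\eps$. Since $N\eps\Delta_b\ge N\eps r_bd_b=L\Lambda d_b/\rho_b\ge p\,d_b/\rho_b$, on $\{\Delta_b\ge t\}$ we get
\[
2N\vartheta(\Delta_b)\ge Nt^2+p\,d_b/\rho_b-\Lambda .
\]
Therefore, by (a),
\begin{align*}
\tilde\nu_b(\Delta_b\ge t)&\le e^{C\Lambda-c_1Nt^2/2}\,\frac{2p}{V_b}\int_{\R^p}e^{-c_1p|v|/(2\rho_b)}\,dv\\
&=e^{C\Lambda-c_1Nt^2/2}\,\frac{2p\cdot p!}{(c_1p/2)^p}\le e^{C\Lambda-cNt^2}.
\end{align*}
The case $t=0$ bounds the total mass. Dividing by it gives the statements about $\nu_b$.
\end{proof}

\subsection{From the field to the spins}

For $f:\Omega\to\R$ put
\[
\cD_b(f)=\sum_{i=1}^N\mu_b\big((f(\sigma)-f(\sigma^i))^2\big).
\]
The next lemma uses \eqref{HS} in a standard way, see \cite{BB,KLR}.

\begin{lemma}\label{field}
Let $g(x)=\E[f(\sigma)\mid X=x]$. For $0<b\le\beta$,
\[
\Var_{\mu_b}(f)\le\cD_b(f)+\Var_{\nu_b}(g),\qquad \nu_b\big((1+|x|^2)|\nabla g|^2\big)\le CN\cD_b(f).
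\]
\end{lemma}

\begin{proof}
The spins are conditionally independent, so the Efron--Stein inequality gives
\[
\Var(f\mid X)\le\sum_i\E\big[(f(\sigma)-f(\sigma^i))^2\mid X\big].
\]
This proves the first claim. For a unit vector $u$, the derivative $u\cdot\nabla g$ is the conditional covariance of $f$ and $\sum_i\sigma_i\,\xi_i\cdot u$. The conditional variance of this sum is at most $N\|A\|\le2N$. Hence $|\nabla g(X)|^2\le2N\Var(f\mid X)$. The second claim follows, because $\E[|X|^2\mid\sigma]=b^2|m|^2+b\alpha\le C$.
\end{proof}

Such a function $g$ is smooth and bounded, with bounded gradient, and $\nu_b$ has Gaussian tails. Integrating the divergence of $x\,g^2e^{N\Phi_b}$ over $\R^p$ thus gives
\begin{equation}\label{virial}
\nu_b\big(g^2(ND_b-p)\big)=2\,\nu_b(g\;x\cdot\nabla g).
\end{equation}

\subsection{Following the variance along the ladder}

\begin{proposition}\label{ladder}
Let $0\le j\le M$ and $f_0,\dots,f_j:\Omega\to\R$. Then $\Var_{\pi_j}(f_j)\le M^2e^{C\Lambda}\,\cW$, where
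\[
\cW=\sum_{l\le j}\cD_{\beta_l}(f_l)+\sum_{l<j}\pi_l\big((f_{l+1}-f_l)^2\big).
\]
\end{proposition}

\begin{proof}
For $j=0$ this is the Efron--Stein inequality. For $0<b\le b_0$ we have $-\nabla^2\Phi_b\ge(1/b-\|A\|)I\ge\eps I$. Since $N\eps\ge1$, (A3) gives
\begin{equation}\label{hot}
\Var_{\nu_b}(g)\le\nu_b(|\nabla g|^2)\qquad(0<b\le b_0).
\end{equation}
With Lemma \ref{field}, this settles the case $\beta_j\le b_0$.

Now let $\beta_j>b_0$. For $b\in[0,\beta_j]$, define $f^b$ by linear interpolation between the functions $f^{\beta_l}=f_l$, and put $g_b(x)=\E[f^b(\sigma)\mid X=x]$. The conditional law does not depend on $b$, so $\partial_bg_b=\E[\partial_bf^b\mid X=\cdot\,]$. By Lemma \ref{field}, Jensen's inequality and \eqref{ratio},
\begin{equation}\label{K}
\nu_b\big((1+|x|^2)|\nabla g_b|^2+(\partial_bg_b)^2\big)\le\cK:=CNM^2\cW\qquad(0<b\le\beta_j).
\end{equation}
At the points $\beta_l$, derivatives in $b$ are one-sided. Subtracting one constant from all the $f_l$, we may assume $\nu_{b_0}(g_{b_0})=0$. Let
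\[
\Psi(b)=\nu_b(g_b^2).
\]
Then $\Psi(b_0)\le\cK$ by \eqref{hot}. By Lemma \ref{field} it suffices to prove $\Psi(\beta_j)\le e^{C\Lambda}\cK$. Note that \eqref{virial} and \eqref{K} imply, for every $\kappa>0$,
\begin{equation}\label{young}
2\nu_b(g_b\,\partial_bg_b)\le\Psi(b)+\cK,\qquad \frac1\kappa\,\nu_b\big(g_b^2(ND_b-p)\big)\le\Psi(b)+\frac{\cK}{\kappa^2}.
\end{equation}

\emph{Step 1: the critical window.} Let $b_0\le b\le\min\{b_1,\beta_j\}$. The logarithmic derivative in $b$ of the density of $\nu_b$ is
\[
\frac{N}{2b^2}\big(|x|^2-\nu_b(|x|^2)\big)\le2N|x|^2 .
\]
Apply Theorem \ref{landscape}(b) at $b_1$, and use $D_{b_1}\le D_b$, $p\le\Lambda$ and $\kappa_{b_1}\ge c\eps$. This gives
\[
N|x|^2\le CN\eps+\frac{ND_b(x)-p}{\kappa_{b_1}} .
\]
By \eqref{young} we obtain $\Psi'\le CN\eps\,\Psi+C\eps^{-2}\cK$. The window has length at most $C\eps$, so Gronwall's lemma yields
\begin{equation}\label{window}
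\Psi(b)\le e^{C\Lambda}\cK\qquad\text{for }b_0\le b\le\min\{b_1,\beta_j\}.
\end{equation}
It remains to treat $\beta_j>b_1$.

\emph{Step 2: the wells.} Fix $e\in\{\pm e_1,\dots,\pm e_p\}$. For $b\in[b_1,\beta_j]$, let $\gamma_b$ be the uniform distribution on the well with center $r_be$. If $U$ is uniform on the unit ball, then
\[
\gamma_b(g_b)=\E\,g_b(r_be+\rho_bU).
\]
By \eqref{CW}, the derivatives of $r_b$ and $\rho_b$ are at most $C/\eps$ in absolute value. By Lemma \ref{wells}, $\gamma_b\le e^{C\Lambda}\nu_b$. Thus \eqref{K} and \eqref{window} give
\[
\Big|\frac d{db}\gamma_b(g_b)\Big|^2\le e^{C\Lambda}\cK,\qquad \gamma_{b_1}(g_{b_1})^2\le e^{C\Lambda}\cK .
\]
Integrating, we find $\gamma_b(g_b)^2\le e^{C\Lambda}\cK$. The Poincar\'e inequality on a ball, see (A3), now shows that
\[
\gamma_b(g_b^2)\le\gamma_b(g_b)^2+\rho_b^2\,\gamma_b(|\nabla g_b|^2)\le e^{C\Lambda}\cK .
\]
Summing over the wells and using Lemma \ref{wells} again, we get
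\begin{equation}\label{inwells}
\tilde\nu_b\big(g_b^2\,\one_{\{d_b\le\rho_b\}}\big)\le e^{C\Lambda}\cK\qquad(b_1\le b\le\beta_j).
\end{equation}

\emph{Step 3: the complement of the wells.} The volume $V_b$ is proportional to $r_b^{-p}$. By \eqref{CW} and Theorem \ref{landscape}(b), the logarithmic derivative in $b$ of the density of $\tilde\nu_b$ is
\[
\frac{N\kappa_b(|x|^2-r_b^2)+p}{2b^2\kappa_b}\le\frac{ND_b(x)-p}{2b^2\kappa_b}+\frac{(C_1+2)\Lambda-c_1N\vartheta(\Delta_b(x))}{2b^2\kappa_b}.
\]
Outside the wells $\Delta_b\ge r_b\rho_b=L\eps$, so the last fraction is nonpositive there by the choice of $L$. Inside the wells it is at most $C\Lambda/\eps$.

Put $\tilde\Psi(b)=\tilde\nu_b(g_b^2)$. Multiply \eqref{young}, with $\kappa=2b^2\kappa_b$, by the mass $\tilde\nu_b(\R^p)\le e^{C\Lambda}$. Together with \eqref{inwells} this gives
\[
\tilde\Psi'(b)\le2\tilde\Psi(b)+e^{C\Lambda}\cK .
\]
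By \eqref{window}, $\tilde\Psi(b_1)\le e^{C\Lambda}\cK$. Hence $\tilde\Psi(\beta_j)\le e^{C\Lambda}\cK$. Since $\Psi\le e^{C\Lambda}\tilde\Psi$, the proof is complete.
\end{proof}

\subsection{Speed of convergence of the Tempering chain}

A spin flip moves $m$ by $2\sqrt p/N$, and so changes $H$ by at most $2\sqrt{2p}$. Consequently
\begin{equation}\label{accept}
\cD_b(f)\le CNe^{C\sqrt p}\,\langle f,(I-T_b)f\rangle_{\mu_b}\qquad(0\le b\le\beta).
\end{equation}
Given $f$ on $\Omega\times\{0,\dots,M\}$, put $f_l=f(\cdot,l)$ and define $\cW$ with $j=M$. By \eqref{ratio} and \eqref{accept}, $\cW\le Me^{C\Lambda}(\cE_P(f)+\cE_Q(f))$. By \eqref{ratio} and Proposition \ref{ladder},
\begin{align*}
\big(\pi_{l+1}(f_{l+1})-\pi_l(f_l)\big)^2&\le C\pi_l\big((f_{l+1}-f_l)^2\big)+C\Var_{\pi_l}(f_l)\\
&\le M^2e^{C\Lambda}\cW .
\end{align*}
Therefore
\[
\Var_\pi(f)\le\max_j\Big(\Var_{\pi_j}(f_j)+\big(\pi_j(f_j)-\pi_0(f_0)\big)^2\Big)\le M^4e^{C\Lambda}\cW .
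\]
Since $\Lambda=C_0^2(p+\log N)$ and $N\le M$, the claim follows from \eqref{forms}.

\subsection{Speed of convergence of the Swapping chain}

We resample the components in the order $0,1,\dots,M$. Carrying component $j$ towards level $0$ pushes the earlier components to colder levels, so we first control the cost of this shift. For $y\in\Omega^{M+1}$ let
\[
\cL_k(y)=\prod_{l<k}\frac{\pi_{l+1}(y_l)}{\pi_l(y_l)},\qquad0\le k\le M .
\]
Under $\pi$, this is a martingale with mean one, and $1/\cL_k$ is a submartingale. With $\beta_{-1}=-\beta/M$,
\[
\pi(1/\cL_M)=\prod_{l<M}\frac{Z(\beta_{l-1})Z(\beta_{l+1})}{Z(\beta_l)^2}=\frac{Z(\beta_{-1})}{Z(0)}\cdot\frac{Z(\beta_M)}{Z(\beta_{M-1})}\le e^\beta .
\]
By Doob's inequality, the event $\cG$ that $\cL_k\le4$ and $1/\cL_k\le4e^\beta$ for all $k$ has probability at least $1/2$. It is contained in
\[
\cG_j=\{y:\cL_l(y)/\cL_j(y)\le16e^\beta\text{ for all }l\le j\},
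\]
which depends only on $y_0,\dots,y_{j-1}$.

Let $Y$ and $W$ be independent with law $\pi$, and let $f:\Omega^{M+1}\to\R$. Then $\Var_\pi(f)\le\E[(f(W)-f(Y))^2\mid Y\in\cG]$. Replace the components of $W$ by those of $Y$, one at a time. The Cauchy--Schwarz inequality gives
\begin{equation}\label{hybrid}
\Var_\pi(f)\le4(M+1)\sum_{j=0}^M\E\Big[\one_{\cG_j}(Y)\,\Var_{\pi_j}\big(f(Y_{<j},\,\cdot\,,W_{>j})\big)\Big].
\end{equation}
Fix $j$. For $l\le j$ put
\[
z^l(\sigma)=(Y_0,\dots,Y_{l-1},\sigma,Y_l,\dots,Y_{j-1},W_{j+1},\dots,W_M).
\]
We apply Proposition \ref{ladder} to the functions $f_l(\sigma)=f(z^l(\sigma))$. Note that $z^{l+1}(\sigma)$ arises from $z^l(\sigma)$ by exchanging the components $l$ and $l+1$.

Let $\sigma$ have law $\pi_l$, independently of $Y$ and $W$. A given value $z$ of $z^l(\sigma)$ determines $Y_{<j}$, and it has probability $\pi(z)\cL_l(Y)/\cL_j(Y)$. On $\cG_j$ this is at most $16e^\beta\pi(z)$. The $j$th expectation in \eqref{hybrid} is therefore at most
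\[
M^2e^{C\Lambda}\sum_z\pi(z)\Big(\sum_{l,i}\big(f(z)-f(z^{l,i})\big)^2+\sum_{l<M}\big(f(z)-f(z^{(l)})\big)^2\Big),
\]
where $z^{l,i}$ is $z$ with spin $i$ of component $l$ reversed. A proposed swap is accepted with probability at least $e^{-\beta}$. With \eqref{accept}, the last display is thus at most $M^3e^{C\Lambda}(\cE_P(f)+\cE_Q(f))$. Now \eqref{hybrid} and \eqref{forms} complete the proof of Theorem \ref{fast}. \qed

\section{Proofs of Theorems \ref{slow} and \ref{linear}}

\subsection{The idea}

We measure how much a field $x$ favors individual patterns by $\|x\|_4$. For Gaussian patterns the model is rotation invariant in law. Among fields of length at most $R$, the event $\|x\|_4\ge a$ then costs a factor $\exp(-cpa^2/R^2)$. As long as $\|x\|_4\le Ca$, passing from Gaussian to binary patterns changes the free energy by at most $CNa^4$. For small $a$ the cost exceeds the error. Near the critical temperature the relevant radius is $R\asymp\alpha^{1/4}$, and taking $a$ to be a small multiple of $\alpha^{1/4}$ gives a barrier of order $p$.

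\subsection{A shell of small measure}

\begin{proposition}\label{shell}
For every $K\ge1$ there is $\theta_0(K)>0$ with the following property. Let $\theta\in(0,\theta_0(K)]$ be fixed, let $p\to\infty$ with $\alpha\le K$, and put
\[
S=\big\{x\in\R^p:\ |x|\le K\alpha^{1/4},\ \ \tfrac1{16}\theta\alpha^{1/4}\le\|x\|_4\le\theta\alpha^{1/4}\big\}.
\]
Let $J=J_N\subset(0,\infty)$ be intervals of length $O(\sqrt\alpha)$ that stay bounded away from $0$. Then, for some $c=c(K,\theta)>0$, with high probability
\[
\sup_{b\in J}\nu_b(S)\le e^{-cp}.
\]
\end{proposition}

\begin{proof}
Let $R=K\alpha^{1/4}$, $B=\{|x|\le R\}$ and $B'=\{x\in B:\|x\|_4\le\theta\alpha^{1/4}\}$. We require $\theta_0\le K^{-1/4}$, so that all coordinates are at most $1$ in absolute value on $B'$. Fix $b\in J$. For $E\in\{S,B',B\}$ and a real $N\times p$ matrix $y$ with rows $y_i$, define
\[
F_E(y)=\log\int_E\sum_{\sigma\in\Omega}\exp\Big(-\frac{N|x|^2}{2b}+\sum_i\sigma_i\,y_i\cdot x\Big)dx .
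\]
Let $\langle\cdot\rangle$ denote the corresponding average over $E\times\Omega$. Clearly
\begin{equation}\label{FS}
\log\nu_b(S)\le F_S(\xi)-F_{B'}(\xi).
\end{equation}
Let $\Gamma$ be an $N\times p$ matrix of independent standard Gaussians, independent of $\xi$.

\emph{Step 1: fluctuations.} The function $F_E$ is convex, and
\[
|\nabla F_E(y)|^2=\sum_i\big|\langle\tanh(y_i\cdot x)\,x\rangle\big|^2\le R^2\Big\langle\sum_i(y_i\cdot x)^2\Big\rangle\le R^4\|y\|^2 .
\]
By (A2) and (A4), both $F_E(\xi)$ and $F_E(\Gamma)$ have variance at most $CR^4(N+p)=O(p)$.

\emph{Step 2: comparison with Gaussian patterns.} We claim that, with an absolute constant $C_2$,
\begin{equation}\label{lindeberg}
|\E F_E(\xi)-\E F_E(\Gamma)|\le C_2\theta^4p\qquad\text{for }E\in\{S,B'\}.
\end{equation}
Let $y(s)=\sqrt s\,\xi+\sqrt{1-s}\,\Gamma$, and write $\partial_{ik}$ for the derivative in the entry $y_{ik}$. Gaussian integration by parts gives
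\[
\frac d{ds}\E F_E(y(s))=\frac12\sum_{i,k}\E\Big[\frac{\xi_{ik}}{\sqrt s}\,\partial_{ik}F_E(y(s))-\partial_{ik}^2F_E(y(s))\Big].
\]
Fix $i,k$ and all variables except $\xi_{ik}$. Let $q(t)$ be the value of $\partial_{ik}^2F_E(y(s))$ when $\xi_{ik}$ is replaced by $t\in[-1,1]$. The average of the square bracket over $\xi_{ik}$ equals
\[
\frac12\int_{-1}^1q(t)\,dt-\frac{q(1)+q(-1)}2 .
\]
By the error bound for the trapezoidal rule, this is at most $\frac13\sup|q''|$ in absolute value. Now $q''=s\,\partial_{ik}^4F_E$, and $\partial_{ik}^4F_E$ is the fourth cumulant of $\sigma_ix_k$. Its absolute value is thus at most $C\langle x_k^4\rangle$. Since $|x_k|\le1$, varying $t$ in $[-1,1]$ changes this average by a factor of at most $e^4$. So we may evaluate all averages at $y(s)$, and we obtain
\[
\Big|\frac d{ds}\E F_E(y(s))\Big|\le CN\,\E\langle\|x\|_4^4\rangle\le CN\theta^4\alpha=C\theta^4p .
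\]
This proves \eqref{lindeberg}.

\emph{Step 3: rotational symmetry.} Let $\nu^\Gamma$ be the $x$-marginal of the average $\langle\cdot\rangle$ for $E=B$ and $y=\Gamma$. For every orthogonal matrix $O$, the matrices $\Gamma O$ and $\Gamma$ have the same law. Hence $\E\nu^\Gamma$ is a rotation invariant probability measure on $B$.

Let $U$ be uniform on the unit sphere of $\R^p$. The function $\|\cdot\|_4$ is $1$-Lipschitz, and $\E\|U\|_4\le(3/p)^{1/4}$. By (A5), for large $p$,
\[
\E\,\nu^\Gamma\big(\|x\|_4\ge\tfrac1{16}\theta\alpha^{1/4}\big)\le\P\Big(\|U\|_4\ge\frac{\theta}{16K}\Big)\le e^{-c_2\theta^2p/K^2},
\]
where $c_2>0$ is absolute. The event on the left contains both $S$ and $B\setminus B'$. For $S$, Jensen's inequality gives
\[
\E[F_S(\Gamma)-F_B(\Gamma)]\le-c_2\theta^2p/K^2 .
\]
For $B\setminus B'$, Markov's inequality shows that $F_B(\Gamma)-F_{B'}(\Gamma)$ has a median of at most $\log2$. By Step 1, its mean is $O(\sqrt p)$.

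\emph{Step 4: conclusion.} The last two steps yield
\[
\E[F_S(\xi)-F_{B'}(\xi)]\le-\frac{c_2\theta^2}{K^2}\,p+2C_2\theta^4p+O(\sqrt p).
\]
If $\theta_0^2\le c_2/(4C_2K^2)$, the right side is at most $-3cp$ for some $c=c(K,\theta)>0$ and all large $p$. By Step 1 and Chebyshev's inequality, $F_S(\xi)-F_{B'}(\xi)\le-2cp$ with probability $1-O(1/p)$, uniformly in $b$.

The derivative of $F_S-F_{B'}$ in $b$ is at most $NR^2/(2b^2)=O(p/\sqrt\alpha)$ in absolute value. A grid with a bounded number of points in $J$ therefore determines this function on $J$ up to an error $cp$. A union bound over the grid and \eqref{FS} finish the proof.
\end{proof}

\subsection{A bad cut for both chains}

Let $a$ be a fixed positive multiple of $\alpha^{1/4}$, and define
\[
\cN=\{\sigma:\|m(\sigma)\|_4\le a\},\qquad\partial\cN=\{\sigma\in\cN:\sigma^i\notin\cN\text{ for some }i\}.
\]
Since $\mu_0(\|m\|_4^4)\le3p/N^2=o(a^4)$, we have $\mu_0(\cN)\to1$. A spin flip changes $\|m\|_4$ by at most $2p^{1/4}/N=o(a)$. Thus $\|m\|_4=(1-o(1))a$ on $\partial\cN$.

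With probability at least $1/2$, the Gaussian vector in \eqref{HS} satisfies $|G|^2\le4p$ and $\|G\|_4^4\le12p$. In that case $\|X-bm\|_4=o(a)$. Uniformly for $b$ in compact subsets of $(0,\infty)$, we conclude that for large $N$
\begin{align}
\mu_b(\partial\cN)&\le2\nu_b\Big(\tfrac12ba\le\|x\|_4\le2ba,\ |x|\le b\|A\|^{1/2}+2\sqrt{b\alpha}\Big),\label{edge}\\
\mu_b(\cN)&\le2\nu_b\big(\|x\|_4\le2ba\big).\label{inner}
\end{align}

\begin{lemma}\label{cut}
Assume $\|A\|\le C$ and $\mu_0(\cN)\ge1/2$. Let $0<b_*\le\beta$, and suppose that $\mu_b(\partial\cN)\le\zeta$ for all $b\in[0,b_*]$. If $b_*<\beta$, suppose in addition that $\mu_{b_*}(\cN)\le\zeta$. Then both chains satisfy
\[
\Gap(QPQ)\cdot\mu_{b_*}(\cN^c)\le CM\zeta .
\]
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $\beta_j\le b_*$, and put $v=\sum_{l\le j}\pi_l(\cN)\pi_l(\cN^c)$. If $\pi_j(\cN)\ge1/2$, then $v\ge c\mu_{b_*}(\cN^c)$ by \eqref{ratio}. Otherwise, let $l$ be the first index with $\pi_l(\cN)<1/2$. Then $\pi_l(\cN)\ge c$ by \eqref{ratio}, so $v\ge c$. In both cases $v\ge c\mu_{b_*}(\cN^c)$.

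For the Tempering chain and the Swapping chain, respectively, take
\[
f(\sigma,l)=\one_{\{l\le j\}}\one_\cN(\sigma)\qquad\text{and}\qquad f(z)=\sum_{l\le j}\one_\cN(z_l).
\]
In both cases $\Var_\pi(f)\ge v/(M+1)$. A move of $P$ changes $f$ only by crossing the boundary of $\cN$ at a level $l\le j$, so $\cE_P(f)\le\zeta$. A move of $Q$ changes $f$ only if it carries an element of $\cN$ between the levels $j$ and $j+1$. Thus $\cE_Q(f)=0$ if $b_*=\beta$. Otherwise $\cE_Q(f)\le\pi_j(\cN)+\pi_{j+1}(\cN)\le C\zeta$. Now apply \eqref{forms}.
\end{proof}

\subsection{Proof of Theorem \ref{slow}}

If $p<\log N$, then $\Gap(QPQ)\le1\le Me^{-p}$. We may therefore assume $p\ge\log N$, so that $\sqrt\alpha\le\eps\le C\sqrt\alpha$. We work on the event of Theorem \ref{landscape}.

Define $b_*$ by $r_{b_*}^2=K_1\eps$, and write $r_*=r_{b_*}$. If $d_{b_*}\ge r_*/2$, then $\Delta_{b_*}\ge K_1\eps/2$. By \eqref{tail}, we can fix the constant $K_1\ge1$ so large that
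\begin{equation}\label{retrieved}
\nu_{b_*}\big(|x|\ge2r_*\ \text{ or }\ \|x\|_4\le r_*/2\big)\le\nu_{b_*}(d_{b_*}\ge r_*/2)\le e^{-p}.
\end{equation}
Here $\alpha_0$ is so small that $K_1\eps\le1$ and $b_*<\min\{\beta,2\}$. Choose a constant $K\ge1$ with $K\alpha^{1/4}\ge2r_*$, and set
\[
\theta=\min\{\theta_0(K),\tfrac12\},\qquad a=\tfrac14\theta\alpha^{1/4},\qquad b_-=1-\Big(1+\frac{256}{\theta^2}\Big)\eps .
\]
We may assume $b_-\ge1/2$. Since $2b_*a\le\theta\alpha^{1/4}\le r_*/2$, the bounds \eqref{inner} and \eqref{retrieved} give
\begin{equation}\label{leave}
\mu_{b_*}(\cN)\le2e^{-p}.
\end{equation}

Consider first $b\in J=[b_-,b_*]$. This interval has length $O(\sqrt\alpha)$. The probability $\nu_b(|x|>K\alpha^{1/4})$ increases with $b$, because $d\nu_{b'}/d\nu_b$ is an increasing function of $|x|$ for $b'>b$. By \eqref{retrieved}, it is at most $e^{-p}$. So \eqref{edge} and Proposition \ref{shell} show that, with high probability,
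\begin{equation}\label{alledge}
\mu_b(\partial\cN)\le2\nu_b(S)+2e^{-p}\le Ce^{-cp}\qquad\text{for all }b\in J .
\end{equation}

Next we extend this bound to $b<b_-$. We have
\[
D_{b_-}(x)\ge(1/b_--\|A\|)|x|^2\ge256\,\theta^{-2}\eps|x|^2,
\]
and \eqref{virial} with $g=1$ says that $\nu_{b_-}(D_{b_-})=\alpha$. By \eqref{HS}, $\nu_{b_-}(|x|^2)\ge\frac14\mu_{b_-}(|m|^2)$. Since $\mu_b(H)$ increases with $b$, for all $b\le b_-$ we obtain
\[
\mu_b(H)\le2N\nu_{b_-}(|x|^2)\le\frac{N\theta^2\sqrt\alpha}{128}=\frac{Na^2}8 .
\]
On $\partial\cN$ we have $H\ge N\|m\|_4^2/2\ge Na^2/8$. Hence $\partial_b\log\mu_b(\sigma)=H(\sigma)-\mu_b(H)\ge0$ for $\sigma\in\partial\cN$ and $b\le b_-$. This gives $\mu_b(\partial\cN)\le\mu_{b_-}(\partial\cN)\le Ce^{-cp}$.

By this bound, \eqref{leave} and \eqref{alledge}, Lemma \ref{cut} applies with $\zeta=Ce^{-cp}$. As $\mu_{b_*}(\cN^c)\ge1/2$, the theorem follows. \qed

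\begin{remark}
The slowdown is felt from the natural initial state. Start the Tempering chain at level $0$ with a uniform configuration. Its law at every time is at most $(M+1)\pi$. By the proof of Lemma \ref{cut}, the stationary flow out of $\cN\times\{0,\dots,j\}$ is at most $Ce^{-cp}$. So the chain reaches the target temperature within $t$ steps with probability at most $o(1)+CMte^{-cp}$.
\end{remark}

\subsection{Proof of Theorem \ref{linear}}

By (A4), with high probability $\|A\|\le C_3$ for a constant $C_3$. Choose $K\ge1$ such that, for large $N$,
\[
\alpha\le K\qquad\text{and}\qquad K\alpha^{1/4}\ge\beta\sqrt{C_3}+2\sqrt{\beta\alpha}.
\]
Let $a=\theta'\alpha^{1/4}$, where the constant $\theta'>0$ is so small that $4\beta\theta'\le\theta_0(K)$ and $a<\eta$.

Since $\|m\|_4^4\le C_3\|m\|_\infty^2$, on $\partial\cN$ we have $\|m\|_\infty\ge a^2/(4\sqrt{C_3})$. Hoeffding's inequality and a union bound over the patterns give $\mu_0(\partial\cN)\le e^{-cN}$. Moreover $\mu_b\le e^{bC_3N/2}\mu_0$. So there is a constant $b'\in(0,\beta)$ such that $\mu_b(\partial\cN)\le e^{-cN}$ for all $b\le b'$, with a smaller $c$.

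Cover $[b',\beta]$ by finitely many intervals $J=[u,\min\{2u,\beta\}]$ with $b'\le u\le\beta$. For $b\in J$, the event in \eqref{edge} is contained in the shell $S$ with $\theta=4u\theta'$. Proposition \ref{shell} applies to each of these intervals. With high probability we therefore have $\mu_b(\partial\cN)\le e^{-cN}$ for all $b\in[0,\beta]$. Finally $\{\|m\|_\infty\ge\eta\}\subset\cN^c$, so Lemma \ref{cut} with $b_*=\beta$ proves the theorem. \qed

\appendix

\section{General preparations}

The following facts are standard. All constants in this appendix are absolute.

\begin{enumerate}
\item[(A1)] For an irreducible reversible chain with nonnegative spectrum and stationary law $\pi$, the total variation mixing time satisfies \cite[Chapter 12]{LP}
\[
(\Gap^{-1}-1)\log2\le t_{\rm mix}\le\lceil\Gap^{-1}\log(4/\min\pi)\rceil .
\]

\item[(A2)] Under a product measure on $\Omega$, $\Var(f)\le\sum_i\E(f(\sigma)-f(\sigma^i))^2$ (Efron--Stein). If $F$ is smooth and convex, and $y$ consists of independent uniform signs or of independent standard Gaussians, then $\Var F(y)\le4\,\E|\nabla F(y)|^2$. See \cite[Chapter 3]{BLM}.

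\item[(A3)] If $\nu$ has density $e^{-V}$ on $\R^p$ with $\nabla^2V\ge\lambda I$, $\lambda>0$, then $\Var_\nu(g)\le\lambda^{-1}\nu(|\nabla g|^2)$, see \cite[Chapter 4]{BGL}. If $\gamma$ is uniform on a ball of radius $\rho$, then $\Var_\gamma(g)\le\rho^2\gamma(|\nabla g|^2)$, see \cite{PW}.

\item[(A4)] Let $y$ be an $N\times p$ matrix of independent uniform signs or standard Gaussians. Then $\E\|y\|^2\le C(N+p)$. With probability at least $1-2e^{-t^2}$, we have $\|y^{\mathsf T}y/N-I\|\le\max\{\delta,\delta^2\}$, where $\delta=C(\sqrt p+t)/\sqrt N$. See \cite[Chapter 4]{Ver}.

\item[(A5)] If $U$ is uniform on the unit sphere of $\R^p$ and $F$ is $1$-Lipschitz, then $\P(F(U)\ge\E F(U)+t)\le2e^{-cpt^2}$, see \cite[Chapter 5]{Ver}.

\item[(A6)] A polynomial $Y$ of degree at most two in independent uniform signs satisfies $\E Y^4\le81(\E Y^2)^2$, see \cite[Chapter 9]{OD}. By the Paley--Zygmund inequality, $\P(Y^2\ge\E Y^2/4)\ge1/144$.

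\item[(A7)] Consider $N$ independent samples from a fixed law and a class of sets of VC dimension $n$. The largest deviation of the empirical frequencies from the probabilities has mean at most $C\sqrt{n/N}$, see \cite[Chapter 8]{Ver}. By the Efron--Stein inequality, its variance is at most $1/N$.
\end{enumerate}

\section{Analysis of $\Phi_b$}

This appendix proves Theorem \ref{landscape}. By (A4) with $t=\sqrt{\log N}$, we have $\|A-I\|\le\eps$ with high probability, if $C_0$ is large. We need two further properties of $\xi$. The first is an instance of the small ball method of Koltchinskii and Mendelson \cite{KM}.

\begin{lemma}\label{smallball}
If $\alpha_0$ is small, then with high probability, for all $b>1$ and $x\in\R^p$,
\[
\frac1N\sum_{i=1}^N\vartheta\big(|(\xi_i\cdot x)^2-r_b^2|\big)\ge c\,\vartheta(\Delta_b(x)).
\]
\end{lemma}

\begin{proof}
Let $w\in\R^p$, and let $d$ be its distance from $\{\pm e_k:1\le k\le p\}$. Put $n=|w|$ and $s^2=n^2-\|w\|_\infty^2$. Since $(n-\|w\|_\infty)^2\le s^2$,
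\[
d^2=(\|w\|_\infty-1)^2+s^2\le2(n-1)^2+3s^2 .
\]
The variable $Y=(\xi_1\cdot w)^2-1$ satisfies
\[
\E Y^2=(n^2-1)^2+2(n^4-\|w\|_4^4)\ge(n^2-1)^2+2n^2s^2 .
\]
If $n\ge1/2$, then $n\ge(1+n)/3$, so $\E Y^2\ge\frac2{27}(1+n)^2d^2$. Also $1+d\le2(1+n)$. If $n<1/2$, then $\E Y^2\ge9/16$ and $d\le3/2$. In both cases $\E Y^2\ge d^2(1+d)^2/64$. By (A6),
\[
\P\big(|Y|\ge d(1+d)/16\big)\ge1/144 .
\]
The sets $\{y:|(y\cdot w)^2-1|\ge t\}$ are Boolean combinations of four half-spaces, so they form a class of VC dimension $O(p)$. By (A7), with high probability the following holds for all $w$ simultaneously: at least $N/288$ indices $i$ satisfy $|(\xi_i\cdot w)^2-1|\ge d(1+d)/16$. For $w=x/r_b$ this inequality reads $|(\xi_i\cdot x)^2-r_b^2|\ge\Delta_b(x)/16$. It remains to note that $\vartheta(t/16)\ge\vartheta(t)/256$.
\end{proof}

Let $\varphi(t)=t^2/2-\log\cosh t$. Then $\varphi(0)=\varphi'(0)=0$ and $\varphi''=\tanh^2$. Hence $\varphi$ is even and convex, $\varphi(t)\le\min\{t^2/2,t^4/12\}$, and $\varphi(Lt)\le L^4\varphi(t)$ for $L\ge1$.

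\begin{lemma}\label{quartic}
With high probability, $\sum_i\varphi(\xi_i\cdot v)\le CL^4\Lambda$ for all $L\ge1$ and $|v|\le L\sqrt\eps$.
\end{lemma}

\begin{proof}
It suffices to take $L=1$. The unit sphere has a $\frac12$-net with at most $5^p$ points. So the ball of radius $\sqrt\eps$ lies in the convex hull of at most $5^p$ vectors of length $2\sqrt\eps$. By convexity we need only consider these vectors. For such a vector $v$, put $Y=\xi_1\cdot v$ and $\lambda=1/(4|v|^2)=1/(16\eps)$. Since $\P(|Y|>t|v|)\le2e^{-t^2/2}$,
\[
\E e^{\lambda\varphi(Y)}\le1+\frac\lambda{12}\E\big[Y^4e^{Y^2/(8|v|^2)}\big]\le1+C\eps .
\]
Therefore
\[
\P\Big(\sum_i\varphi(\xi_i\cdot v)\ge C'\Lambda\Big)\le e^{(C-C'/16)N\eps}.
\]
As $N\eps\ge p+\log N$, a union bound proves the lemma if $C'$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{landscape}]
We work on the event that $\|A-I\|\le\eps$ and that the conclusions of both lemmas hold. Write $r=r_b$, $\Delta=\Delta_b(x)$ and $x=re+v$, where $e\in\{\pm e_k\}$ and $|v|=d_b(x)$. The diagonal of $A-I$ vanishes, so
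\begin{equation}\label{diag}
|x\cdot(A-I)x|\le\eps\big(2r|v|+|v|^2\big)\le2\eps\Delta .
\end{equation}

\emph{Parts (a) and (b).} Let $\lambda_0<\lambda_1<\cdots$ be the squares of the positive zeros of the cosine. The product formula for $\cosh$ gives, for $s\ge0$,
\begin{align*}
u_1(s)&:=\log\cosh\sqrt s=\sum_{n\ge0}\log\Big(1+\frac s{\lambda_n}\Big),\\
u_2(s)&:=\sqrt s\tanh\sqrt s=\sum_{n\ge0}\frac{2s}{s+\lambda_n}.
\end{align*}
For $u\in\{u_1,u_2\}$ we thus have $u''<0$ and $0<u'\le1$ on $[0,\infty)$. It follows that
\[
u(s)\le u(r^2)+u'(r^2)(s-r^2)-c\,\vartheta(|s-r^2|)\qquad(s\ge0),
\]
with $c$ depending only on $\beta$. Indeed, for $|s-r^2|\le1$ this is Taylor's formula, and it extends to all $s$ by concavity. Take $s=(\xi_i\cdot x)^2$ and average over $i$. By \eqref{diag} and Lemma \ref{smallball},
\[
\frac1N\sum_iu\big((\xi_i\cdot x)^2\big)\le u(r^2)+u'(r^2)(|x|^2-r^2)+2\eps\Delta-2c_1\vartheta(\Delta)
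\]
for some $c_1>0$. By \eqref{theta} with $\lambda=2\eps/c_1$, the last two terms add up to at most $C\eps^2-c_1\vartheta(\Delta)$. For $u=u_1$ we have $u'(r^2)=1/(2b)$, which gives (a). For $u=u_2$ we have $u(r^2)=r^2/b$ and $u'(r^2)=1/b-\kappa_b$, which gives (b).

\emph{Part (c).} Let $\psi(t)=\log\cosh t-t^2/(2b)$, so that
\[
\Phi_b(x)=\frac1N\sum_i\psi(\xi_i\cdot x)+\frac{x\cdot(A-I)x}{2b}.
\]
The function $\psi$ is even, with $\psi(r)=h_b$ and $\psi'(r)=0$. Since $b>1$,
\[
\psi''(r+t)\ge-\tanh^2(r+t)\ge-2r^2-2\varphi''(t).
\]
Hence $\psi(r+t)\ge h_b-r^2t^2-2\varphi(t)$. As $\xi_i\cdot e=\pm1$, this and \eqref{diag} give
\[
\Phi_b(x)\ge h_b-r^2\|A\|\,|v|^2-\frac2N\sum_i\varphi(\xi_i\cdot v)-\eps\Delta .
\]
Under the assumptions of (c) we have $r|v|\le L\eps$ and $|v|\le L\sqrt\eps$, and therefore $\Delta\le2L^2\eps$. By Lemma \ref{quartic}, each of the three error terms is at most $CL^4\eps^2$.
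\end{proof}

\end{document}
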